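\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\les}{\lesssim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\allowdisplaybreaks

\title[Restriction-Extension under arbitrary symmetries]{The Restriction-Extension Operator and the Limiting Absorption Principle under arbitrary orthogonal symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every closed subgroup $G\subset O(d)$ we determine all exponents $p,q$ for which the Restriction-Extension operator of the sphere is bounded from $L^p$ to $L^q$ on $G$-invariant functions. The answer depends on $G$ only through the smallest dimension of an orbit on the sphere. This extends a theorem of Mandel for $O(d-k)\times O(k)$. We deduce the optimal $G$-symmetric Stein-Tomas inequality and Limiting Absorption Principle, endpoints included. The proof combines spectral cluster bounds on slices of the group action with a new estimate for oscillatory integral operators in the presence of caustics.
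\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Restriction-Extension operator
$$
 Tf(x):=(2\pi)^{-\frac d2}\int_{\Sp}\hat f(\omega)e^{ix\cdot\omega}\,d\sigma(\omega),\qquad x\in\R^d,\ d\geq 2,
$$
and the gain in its $L^p$-$L^q$-bounds that comes from symmetry. Without symmetry, $T$ is bounded exactly when $\min\{\frac1p,\frac1{q'}\}>\frac{d+1}{2d}$ and $\frac1p-\frac1q\geq\frac2{d+1}$. For radial functions the second condition disappears. Mandel \cite{Man} asked what lies between these extremes and settled the case $G_k=O(d-k)\times O(k)$. There $\frac{2}{d+1}$ has to be replaced by $\frac{2}{d+m}$ with $m=\min\{k,d-k\}$. His proof uses the $G_k$-symmetric Stein-Tomas inequality of Mandel and Oliveira e Silva \cite{MO}, who also proposed the study of more than two blocks. Recently Kinoshita, Lee, Oliveira e Silva and Shiraki \cite{KLOS} solved the full restriction problem for $G_k$. These works rest on explicit formulas in two radial variables. For general groups, Weth and Ye\c{s}il \cite{WY} derived resolvent bounds under the assumption that a symmetric extension estimate holds.

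\medskip

We answer Mandel's question for all closed subgroups $G\subset O(d)$. Let $L^p_G(\R^d)$ be the space of $G$-invariant functions in $L^p(\R^d)$ and set
\begin{equation}\label{eq:m}
 m:=1+\min_{\omega\in\Sp}\dim (G\omega)\in\{1,\ldots,d\}.
\end{equation}
For $G=G_k$ this is $\min\{k,d-k\}$.

\begin{thm}\label{thm:main}
Let $d\geq2$, let $G\subset O(d)$ be a closed subgroup and $p,q\in[1,\infty]$. Then $T:L^p_G(\R^d)\to L^q_G(\R^d)$ is bounded if and only if
\begin{equation}\label{eq:pq}
 \min\left\{\frac1p,\frac1{q'}\right\}>\frac{d+1}{2d},\qquad \frac1p-\frac1q\geq\frac2{d+m}.
\end{equation}
\end{thm}

In contrast to \cite{Man}, the symmetric Stein-Tomas inequality is here a consequence of the theorem and not an ingredient of its proof.

\begin{cor}\label{cor:ST}
Assume that $G$ is not transitive on $\Sp$, i.e., $m<d$. Then
$$
 \int_{\Sp}|\hat f|^2\,d\sigma\leq C\|f\|_p^2
$$
holds for all $G$-invariant Schwartz functions if and only if $1\leq p\leq\frac{2(d+m)}{d+m+2}$. At the endpoint $\|f\|_p$ may be replaced by the Lorentz norm $\|f\|_{p,2}$.
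\end{cor}

For $G_k$ the Lebesgue space version is the main result of \cite{MO}. Without symmetry the Lorentz space version is due to Bak and Seeger \cite{BS}.

\medskip

Our method also covers the Limiting Absorption Principle, that is, the operator
$$
 (|D|^s-1+i0)^{-1}f:=\lim_{\eps\to0^+}\mathcal F^{-1}\Big(\frac{\hat f}{|\cdot|^s-1+i\eps}\Big),
$$
which provides solutions of $(-\Delta)^{s/2}u-u=f$. For $s=2$ the nonsymmetric bounds go back to Kenig, Ruiz, Sogge \cite{KRS} and Guti\'errez \cite{Gut}. For $G_k$ the sufficiency part of the next result is \cite[Theorem~2]{Man}.

\begin{thm}\label{thm:LAP}
Let $d,G,p,q$ be as in Theorem~\ref{thm:main} and $s>0$. Then $(|D|^s-1+i0)^{-1}:L^p_G(\R^d)\to L^q_G(\R^d)$ is bounded if and only if \eqref{eq:pq} holds and
\begin{equation}\label{eq:pqs}
 \frac1p-\frac1q\leq\frac sd,\qquad \Big(\frac1p,\frac1q\Big)\notin\Big\{\Big(1,\frac{d-s}d\Big),\Big(\frac sd,0\Big)\Big\}.
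\end{equation}
\end{thm}

\begin{rem}~
\begin{itemize}
\item[(a)] For $G=O(k_1)\times\dots\times O(k_j)$ one has $m=\min_i k_i$.
\item[(b)] For even $d\geq4$ the circle group acting on $\mathbb C^{d/2}$ by scalar multiplication has $m=2$. So this one-dimensional subgroup of $G_2$ already yields the whole range of exponents that was known for $G_2$.
\item[(c)] Values $\frac d2<m<d$ occur as well. The adjoint action of $SU(3)$ has $d=8$ and $m=5$.
\end{itemize}
\end{rem}

\subsection{Proof idea}

As in \cite{Gut,Man} we cut the kernel of $T$ into pieces $|x-y|\sim\ell$ and use Bourgain's summation method \cite[Appendix]{CSWW}. We also cut the input into pieces $|y|\sim r$. Each resulting operator is estimated at three points of the Riesz diagram, one of which is the elementary point $p=q=2$.

Near any point other than the origin, an invariant function is constant along a smooth foliation with leaves of dimension $m-1$. This is true at singular orbits too, so the orbit type stratification plays no role. On a transversal slice an invariant solution of the Helmholtz equation solves an elliptic equation in $d-m+1$ variables. Sogge's theorem \cite{Sog} then gives the second estimate. For actions whose orbits all have the same dimension, such reduced spectral cluster bounds were proved by Ramacher \cite{Ram}. The minimal orbit dimension is also known to govern symmetric Sobolev embeddings \cite{HV}.

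The main difficulty is the third estimate, on the line $p=q'$. For $G_k$ it comes from pointwise bounds for the averaged kernel. For general $G$ this kernel has caustics whose type we do not control. We use that the Hessian of the phase along the leaves is strictly monotone on each ray. Hence a wave packet spends only time $O(M^{-1})$ in the region where this Hessian has an eigenvalue of size $M^{-1}$. Weighing such an $L^2$-gain against the loss near a caustic is an idea found in Comech's work \cite{Com}. A direct count of wave packets loses too much for some pairs $(d,m)$. We reduce the loss with the decoupling theorem of Bourgain and Demeter \cite{BD}, applied on cells so small that it costs $M^\eps$ instead of $\ell^\eps$. This is what allows us to reach the endpoint line.

\subsection{Notation}

We write $\fg$ for the Lie algebra of $G$, which consists of skew-symmetric matrices, and
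$$
 \kappa:=m-1,\qquad n:=d-\kappa,\qquad \nu:=\max\big\{0,\min\{m-1,d-m-1\}\big\}.
$$
Thus $\dim(\fg x)\geq\kappa$ for all $x\neq0$. Exponents are described by
$$
 a:=\frac12-\frac1q,\qquad b:=\frac1p-\frac12,
$$
so \eqref{eq:pq} means $a,b>\frac1{2d}$ and $a+b\geq\frac2{d+m}$. The loss at the caustics is measured by
\begin{equation}\label{eq:Lambda}
 \Lambda(q):=\nu\,\max\Big\{\frac34(q-2),\;q-2-\frac1{d-1}\Big\}.
\end{equation}
The average $\Pi f(x):=\int_Gf(gx)\,dg$ is a contractive projection onto $L^p_G$ and commutes with radial multipliers. Boundedness of an operator means that the estimate holds for invariant Schwartz functions. Constants in $\les$ may depend on $d$, $G$, the exponents and fixed auxiliary functions. The Fourier transform is unitary, and $Eg(x):=\int_{\Sp}e^{ix\cdot\omega}g(\omega)\,d\sigma(\omega)$. We use the trace inequality \cite{AH}
\begin{equation}\label{eq:trace}
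 \|Eg\|_{L^2(B_R)}\les R^{1/2}\|g\|_{L^2(\Sp)}.
\end{equation}
A kernel is called \emph{admissible} if $K(x)=e^{\pm i|x|}k(|x|)$, where $k$ is smooth, vanishes on $[0,16]$ and satisfies $|k^{(j)}(t)|\leq C_jt^{\frac{1-d}2-j}$ for all $j\geq 0$. By the asymptotics of Bessel functions \cite[Chapter~VIII]{Ste}, $\mathcal J:=E1$ is the sum of a $C_0^\infty$-function and two admissible kernels, and $\mathcal J\in L^q$ if and only if $q>\frac{2d}{d-1}$.

\section{The $G$-symmetric Restriction-Extension operator for the sphere}

Fix an admissible kernel $K$ and $\chi\in C_0^\infty((\frac12,2))$. We study
$$
 \cT f:=\chi(|D|)(K*\Pi f).
$$
By complex conjugation we may assume that $K$ has the phase $+|x|$. A smooth radial partition of unity gives $K=\sum_\ell K_\ell$, where $\ell\geq16$ is dyadic and $K_\ell$ is supported in $\frac\ell2\leq|x|\leq2\ell$. For each $\ell$ we partition $\R^d$ into the sets
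$$
 Y_{\ell,1}:=\{|y|\leq1\},\qquad Y_{\ell,r}:=\{\tfrac r2<|y|\leq r\},\qquad Y_{\ell,\ell/4}:=O_\ell:=\{|y|>\tfrac\ell8\},
$$
where $r=2,4,\ldots,\frac\ell8$ in the middle. Then
$$
 \cT=\sum_{\ell}\sum_{r\leq \ell/4}\cT_{\ell,r},\qquad \cT_{\ell,r}f:=\chi(|D|)\big(K_\ell*(\ind_{Y_{\ell,r}}\Pi f)\big).
$$
We begin with a restriction estimate away from the origin. It holds at the Stein-Tomas exponent $p_n:=\frac{2(n+1)}{n+3}$ of the reduced dimension $n$.

\begin{lem}\label{lem:ext}
Let $2\leq m\leq d-1$, $r\geq2$ and $\frac12\leq\rho\leq2$. If $f\in L^1\cap L^{p_n}_G$ vanishes for $|x|\leq\frac r2$, then
$$
 \|\hat f(\rho\,\cdot)\|_{L^2(\Sp)}\les r^{-\frac{\kappa}{n+1}}\|f\|_{p_n}.
$$
\end{lem}
\begin{proof}
Put $q:=p_n'=\frac{2(n+1)}{n-1}$. By duality, scaling and summation of a geometric series it suffices to show
\begin{equation}\label{eq:annulus}
 \|Eg\|_{L^{q}(R\leq|x|\leq2R)}\les R^{-\frac\kappa{n+1}}
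\end{equation}
for $R\geq\frac12$ and invariant $g$ with $\|g\|_2=1$. The function $u(x):=Eg(Rx)$ is invariant and solves $(\Delta+R^2)u=0$. By \eqref{eq:trace},
\begin{equation}\label{eq:uL2}
 \|u\|_{L^2(B_3)}+R^{-1}\|\nabla u\|_{L^2(B_3)}\les R^{\frac{1-d}2}.
\end{equation}

Sogge's theorem \cite{Sog} says that on a closed Riemannian manifold $\mathcal M$ of dimension $n\geq2$ the projector $\ind_{[j,j+1)}(\sqrt{-\Delta_{\mathcal M}})$ has $L^2$-$L^q$-norm $O((1+j)^{1/q})$. Since $q>2$, we have $\sum_{j\geq 0}(1+j)^{2/q}(1+|j-R|)^{-2}\les R^{2/q}$. So the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:quasi}
 \|w\|_{q}\les R^{1/q}\big(\|w\|_2+R^{-1}\|(\Delta_{\mathcal M}+R^2)w\|_2\big)\qquad\text{for } w\in C^\infty(\mathcal M).
\end{equation}

Let $1\leq|x_0|\leq2$. Choose $X_1,\ldots,X_\kappa\in\fg$ such that the vectors $X_ix_0$ are linearly independent, and identify their orthogonal complement with $\R^n$. Then $(\tau,\zeta)\mapsto\exp(\sum\tau_iX_i)(x_0+\zeta)$ defines coordinates near $x_0$, in which $u=v(\zeta)$ does not depend on $\tau$. Writing $\Delta$ in these coordinates and setting $\tau=0$ we get
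$$
 \sum_{i,j} A^{ij}(\zeta)\partial_i\partial_jv+\sum_j B^j(\zeta)\partial_jv+R^2v=0 .
$$
The coefficients are smooth and independent of $R$. The matrix $(A^{ij})$ is a diagonal block of the inverse metric and hence positive definite. Extend it from a neighbourhood of $0$ to the inverse of a metric on the $n$-torus $\mathcal M$, and let $w$ be $v$ times a fixed cut-off function. Then $(\Delta_{\mathcal M}+R^2)w=O(|v|+|\nabla v|)$. As $|u|$ and $|\nabla u|$ are invariant, \eqref{eq:uL2} bounds the local $L^2$-norms of $v$ and $R^{-1}\nabla v$. So \eqref{eq:quasi} gives the bound $R^{\frac1q+\frac{1-d}2}$ for the $L^q$-norm of $u$ near $x_0$, and by compactness on $1\leq|x|\leq2$. Scaling back proves \eqref{eq:annulus}, because $\frac{d+1}q-\frac{d-1}2=-\frac\kappa{n+1}$.
\end{proof}

\begin{lem}\label{lem:L2}
Let $2\leq m\leq d-1$. Then
$$
 \|\cT_{\ell,r}f\|_2\les\ell^{\frac12}r^{\frac12}\|f\|_2,\qquad \|\cT_{\ell,r}f\|_2\les\ell^{\frac12}r^{-\frac\kappa{n+1}}\|f\|_{p_n}.
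$$
\end{lem}
\begin{proof}
The function $\hat K_\ell$ is radial and $\|K_\ell\|_2\les\ell^{1/2}$. As in \cite{Gut}, Plancherel's identity in polar coordinates gives
\begin{equation}\label{eq:Plancherel}
 \|\chi(|D|)(K_\ell*F)\|_2\les\ell^{\frac12}\sup_{1/2\leq\rho\leq2}\|\hat F(\rho\,\cdot)\|_{L^2(\Sp)}.
\end{equation}
The second bound now follows from Lemma~\ref{lem:ext}, or from H\"older's inequality if $r=1$. For $r\leq\frac\ell8$ the first one follows from the dual of \eqref{eq:trace}. For $r=\frac\ell4$ we use $|\hat K_\ell(\xi)|\les\int|K_\ell(x)||\mathcal J(|\xi|x)|\,dx\les\ell$ for $\frac12\leq|\xi|\leq2$.
\end{proof}

We come to the estimate on the line $p=q'$. Its analytic core is Theorem~\ref{thm:osc} in the Appendix. Here we verify the hypotheses (H1) and (H2) of that theorem.

\begin{prop}\label{prop:diag}
Let $m\geq2$, $2<q<\infty$, $\Lambda(q)<1$ and $a=\frac12-\frac1q$. Then, for $f\in L^{q'}_G(\R^d)$,
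\begin{itemize}
\item[(i)] $\|K_\ell*f\|_{L^q(Y_{\ell,r})}\les\ell^{\frac12-da}r^{\frac12-ma}\|f\|_{q'}$ if $r\leq\frac\ell8$,
\item[(ii)] $\|K_\ell*(\ind_{O_\ell}f)\|_{L^q(O_\ell)}\les\ell^{1-(d+m)a}\|f\|_{q'}$.
\end{itemize}
\end{prop}
\begin{proof}
For $r=1$, (i) follows from $\|K_\ell\|_q\les\ell^{\frac12-da}$. So let $r\geq2$. Set $\lambda:=r$ in case (i) and $\lambda:=\ell$ in case (ii).

\medskip
\textbf{Step 1: Localization.} Consider points $x_0,y_0$ with
\begin{align*}
 &\tfrac\ell4\leq|x_0|\leq3\ell,\quad \tfrac\lambda2\leq|y_0|\leq\lambda&&\text{in case (i)},\\
 &\tfrac\ell4\leq|x_0-y_0|\leq3\ell,\quad |x_0|,|y_0|\geq\tfrac\ell{16}&&\text{in case (ii)}.
\end{align*}
It suffices to find a small $c>0$ such that, for fixed $\psi\in C_0^\infty(B_c)$, all such points and all invariant $f$,
\begin{equation}\label{eq:local}
 \big\|K_\ell*\big(\psi(\tfrac{\cdot-x_0}\ell)f\big)\big\|_{L^q(B_{c\lambda}(y_0))}\les\ell^{\frac12-da}\lambda^{\frac12-ma}\|f\|_{L^{q'}(B_\ell(x_0))}.
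\end{equation}
Indeed, take a partition of unity at scale $c\ell$ for the input and a covering at scale $c\lambda$ for the output. Each ball interacts with $O(1)$ balls of the other family, and the estimates can be summed because $q'\leq q$. In \eqref{eq:local} we may assume that $f$ is smooth.

Write $x=x_0+\ell w$ and $y=y_0+\lambda z$, and put
$$
 \omega:=\frac{x_0}{|x_0|},\qquad\mu:=\frac\ell{|x_0|},\qquad P:=\frac{x_0-y_0}\ell,\qquad\eps:=\frac\lambda\ell.
$$
In case (i) we use the parameter $\varpi:=(\xi,\zeta,\eps)$ with $\xi:=x_0/\ell$ and $\zeta:=y_0/\lambda$. Then $P=\xi-\eps\zeta$ and $|x-y|=|x|+\lambda\Phi(z,w)$, and we set
$$
 \Phi(z,w):=\frac{|\xi+w-\eps(\zeta+z)|-|\xi+w|}{\eps},\qquad F(w):=e^{i|x|}f(x).
$$
In case (ii) we use $\varpi:=(P,\omega,\mu)$ and set
$$
 \Phi(z,w):=|P+w-z|,\qquad F(w):=f(x),\qquad\zeta:=\omega-\mu P=\frac{y_0}{|x_0|}.
$$
Here $|\zeta|\geq\frac1{49}$. We add the limit values $\eps=0$ in case (i) and $\mu=0$ in case (ii). Then $\varpi$ ranges over a compact set on which $P\neq0$ and $\zeta\neq0$, and $\Phi$ is real-analytic in $(z,w,\varpi)$ for small $z,w$. The invariance of $f$ reads $F\circ\Psi_X=F$ for $X\in\fg$, where
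$$
 \Psi_X(w):=e^{\mu X}w+\mu^{-1}(e^{\mu X}-1)\omega .
$$
This map is analytic at $\mu=0$ too. After rescaling, \eqref{eq:local} follows from
\begin{equation}\label{eq:rescaled}
 \Big\|\int e^{i\lambda\Phi(z,w)}\mathfrak a(z,w)F(w)\,dw\Big\|_{L^q_z}\les\lambda^{-\frac{d-1}q-\kappa a}\|F\|_{L^{q'}(B_1)},
\end{equation}
where $\mathfrak a$ is supported in $|z|,|w|\leq2c$ and has uniformly bounded derivatives. By compactness it is enough to prove \eqref{eq:rescaled} for $\varpi$ near a given $\varpi_*$, with $c$ depending on $\varpi_*$.

\medskip
\textbf{Step 2: The phase along the orbit.} In this step $\varpi=\varpi_*$. We have $\Psi_X(0)=X\omega+\frac\mu2X^2\omega+O(|X|^3)$ and
\begin{align*}
 |P+\Psi_X(0)|^2&=|P|^2-2\eps\,\Psi_X(0)\cdot\zeta&&\text{in case (i)},\\
 |P+\Psi_X(0)|^2&=|P|^2+2X\omega\cdot P+X\omega\cdot X\zeta+O(|X|^3)&&\text{in case (ii)}.
\end{align*}
So the linear term of $X\mapsto\Phi(0,\Psi_X(0))$ is $-X\omega\cdot\zeta/|P|$ in case (i) and $X\omega\cdot P/|P|$ in case (ii).

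Suppose that it is nonzero for some $X\in\fg$. The divergence-free field $V(w):=X(\omega+\mu w)$ satisfies $V\cdot\nabla F=0$, and $|V\cdot\nabla_w\Phi|\gtrsim1$ for small $z,w$ and all nearby parameters. Integration by parts along $V$ then gives \eqref{eq:rescaled} with any negative power of $\lambda$.

We may therefore assume that the linear term vanishes on $\fg$. In both cases $\fg\omega$ is then orthogonal to $\omega$, $\zeta$ and $P$, and the Hessian is a positive multiple of
$$
 B(X,Y):=X\omega\cdot Y\zeta .
$$
This form is symmetric because $[X,Y]\omega\cdot\zeta=0$. Its rank is that of the Euclidean pairing of $\fg\omega$ with $\fg\zeta$, hence at least $\dim(\fg\omega\cap\fg\zeta)$. If $\zeta$ is parallel to $\omega$, this is at least $\kappa$. Otherwise $\fg\omega$ and $\fg\zeta$ both lie in the $(d-2)$-dimensional space $\{\omega,\zeta\}^\perp$, so the rank is at least $2\kappa-(d-2)=\kappa-(d-m-1)$. In any case $\operatorname{rank}B\geq\kappa-\nu$.

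Choose $X_1,\ldots,X_{\kappa-\nu}\in\fg$ such that the matrix $(B(X_i,X_j))$ is invertible. The vectors $X_i\omega$ are then linearly independent. Add elements of $\fg$ until $X_1\omega,\ldots,X_\kappa\omega$ are linearly independent. Let $L$ map $\R^{n-1}$ isometrically onto their orthogonal complement within $P^\perp$, and write $P_*:=P$.

\medskip
\textbf{Step 3: Conclusion.} For $\varpi$ near $\varpi_*$ the formula
$$
 w=\Psi_{\tau_1X_1+\dots+\tau_\kappa X_\kappa}(L\eta+\rho P_*),\qquad(\tau,\eta,\rho)\in\R^\kappa\times\R^{n-1}\times\R,
$$
defines analytic coordinates near $w=0$ in which $F$ does not depend on $\tau$. Put $\phi(z,\tau,\eta):=\Phi(z,w)$ and regard $(\varpi,\rho)$ as a parameter. We have
$$
 \nabla_z\phi=-\frac{P+w-\eps z}{|P+w-\eps z|},
$$
and at the base point the derivatives of $w$ with respect to $(\tau,\eta)$ span $P_*^\perp$. So (H1) holds, and (H2) was shown in Step 2. We apply Theorem~\ref{thm:osc} for each $\rho$ and integrate in $\rho$. This gives \eqref{eq:rescaled}.
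\end{proof}

\begin{cor}\label{cor:diag}
If in addition $a<\frac1{2m}$, then $\|\cT_{\ell,r}f\|_q\les\ell^{\frac12-da}r^{\frac12-ma}\|f\|_{q'}$ for all $r\leq\frac\ell4$.
\end{cor}
\begin{proof}
The operator $\chi(|D|)$ is bounded on $L^q$. So for $r\leq\frac\ell8$ the claim is dual to (i). For $r=\frac\ell4$ we add (ii) and the bounds (i) for $\ind_{O_\ell}f$. Their sum is $O(\ell^{1-(d+m)a})\|f\|_{q'}$ since $\frac12-ma>0$.
\end{proof}

The condition $\Lambda(q)<1$ leaves enough room for every pair $(d,m)$.

\begin{lem}\label{lem:num}
Let $2\leq m\leq d-1$. There is $q_1\in(2,\infty)$ with $\Lambda(q_1)<1$ such that $a_1:=\frac12-\frac1{q_1}$ satisfies
\begin{equation}\label{eq:a1}
 m<\frac1{2a_1}<d-\frac{(n+1)(d-m)}{d+m}.
\end{equation}
\end{lem}
\begin{proof}
Let $\gamma:=\frac{2(d+m)}{3d-m}<2$. The right hand side of \eqref{eq:a1} equals $1+\frac{2\kappa}\gamma$, and $\frac1{2a_1}=1+\frac2{q_1-2}$. So \eqref{eq:a1} means $\gamma<\kappa(q_1-2)<2$. By continuity it suffices to check $\Lambda(2+\frac\gamma\kappa)<1$.

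The first term in \eqref{eq:Lambda} is $\frac{3\nu\gamma}{4\kappa}$. If $5m<3d$, then $\gamma<\frac43$ and $\nu\leq\kappa$. If $5m\geq3d$, then $\gamma<2$ and $\nu\leq d-m-1<\frac23\kappa$. In both cases this term is less than $1$. The second term is negative or at most
$$
 \gamma-\frac{\kappa}{d-1}=1-\frac{(d-m)(d+m-4)}{(3d-m)(d-1)}<1,
$$
because $d+m\geq5$.
\end{proof}

\begin{prop}\label{prop:kernel}
The operator $\cT:L^p(\R^d)\to L^q(\R^d)$ is bounded whenever \eqref{eq:pq} holds. If $m<d$ and moreover $\frac1p-\frac1q=\frac2{d+m}$, it is also bounded from $L^{p,2}$ to $L^{q,2}$.
\end{prop}
\begin{proof}
We have $K\in L^q$ for $q>\frac{2d}{d-1}$. So Young's inequality covers the pairs in \eqref{eq:pq} with $p=1$ or $q=\infty$.

Suppose first that $m<d$. The line $a+b=\frac2{d+m}$ meets the region \eqref{eq:pq} in the open segment between
$$
 D=(a_D,b_D):=\Big(\frac1{2d},\frac2{d+m}-\frac1{2d}\Big)\quad\text{and}\quad D':=(b_D,a_D).
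$$
It suffices to prove that $\cT$ is of restricted weak type at $D$. Indeed, $\cT$ is its own transpose, so the same then holds at $D'$. Real interpolation gives $\cT:L^{p,t}\to L^{q,t}$ on the open segment for all $t\in[1,\infty]$, and hence $\cT:L^p\to L^q$ since $p<q$. The Riesz-Thorin Theorem fills in the interior of the region.

\medskip
\textbf{1st case $2\leq m\leq d-1$:} By Lemma~\ref{lem:L2} and Corollary~\ref{cor:diag} the estimate
\begin{equation}\label{eq:triangle}
 \|\cT_{\ell,r}\|_{L^p\to L^q}\les\ell^\alpha r^\beta,\qquad\alpha:=\frac12-da,\quad\beta:=\frac{1-(d+m)b+(d-m)a}2,
\end{equation}
holds for $(a,b)=(0,0)$, $(0,\frac1{n+1})$ and $(a_1,a_1)$, with $a_1$ from Lemma~\ref{lem:num}. So it holds on the triangle spanned by these points. The interior of the triangle is given by
$$
 0<a<b,\qquad\frac a{a_1}+(n+1)(b-a)<1.
$$
It contains $D$, by \eqref{eq:a1} and $b_D-a_D=\frac{d-m}{d(d+m)}$.

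The map $(a,b)\mapsto(\alpha,\beta)$ is an affine bijection sending $D$ to $(0,0)$. Given sets $A_1,A_2$ of finite positive measure, there are therefore $U,V>0$ such that $|A_1|^{b-b_D}|A_2|^{a-a_D}=U^\alpha V^\beta$ for all $(a,b)$. We use \eqref{eq:triangle} at the four points $\alpha,\beta=\pm\delta$, with $\delta>0$ small and fixed. This gives
\begin{align*}
 \frac{|\langle\cT\ind_{A_1},\ind_{A_2}\rangle|}{|A_1|^{\frac12+b_D}|A_2|^{\frac12+a_D}}
 \les\sum_{\ell,r\text{ dyadic}}\min\Big\{U\ell,\frac1{U\ell}\Big\}^\delta\min\Big\{Vr,\frac1{Vr}\Big\}^\delta\les1,
\end{align*}
which is the restricted weak type bound at $D$.

\medskip
\textbf{2nd case $m=1$:} This is the classical argument of \cite{Gut}. Put $\cT_\ell:=\sum_r\cT_{\ell,r}$. The bound $\|\cT_\ell\|_{L^p\to L^q}\les\ell^{\frac12-da}$ is trivial at $(a,b)=(\frac12,\frac12)$. At $(0,\frac1{d+1})$ it follows from \eqref{eq:Plancherel} and the Stein-Tomas inequality. The point $D$ lies strictly between these two, and the summation above applies with the single parameter $\ell$.

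\medskip
\textbf{3rd case $m=d$:} Here $\nu=0$, so Corollary~\ref{cor:diag} gives $\|\cT_\ell\|_{L^{q'}\to L^q}\les\ell^{1-2da}$ for all $0<a<\frac1{2d}$. Interpolation with $\|\cT_\ell\|_{L^1\to L^\infty}\les\ell^{\frac{1-d}2}$ yields a negative power of $\ell$ whenever $a=b>\frac1{2d}$. Together with the pairs covered by Young's inequality, these points have the region \eqref{eq:pq} as their convex hull.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\chi(1)=1$, then $Tf$ is a constant multiple of $\chi(|D|)(\mathcal J*f)$. So sufficiency follows from Proposition~\ref{prop:kernel} and the decomposition of $\mathcal J$.

Conversely, let $T:L^p_G\to L^q_G$ be bounded. Choose a radial Schwartz function $f_0$ with $Tf_0=\mathcal J$. Then $\mathcal J\in L^q$. Moreover $|\langle f,\mathcal J\rangle|=|\langle T\Pi f,f_0\rangle|\les\|f\|_p$ for all Schwartz functions $f$, so $\mathcal J\in L^{p'}$. This means $a,b>\frac1{2d}$.

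For the second condition we average Knapp's example over $G$. Pick $\omega_0\in\Sp$ with $\dim(G\omega_0)=\kappa$, and $0\leq\varphi\in C_0^\infty(\R)$ with $\varphi=1$ near $0$. For small $\delta>0$ define $f_\delta$ by
$$
 \hat f_\delta(\rho\omega):=\varphi\big(\delta^{-2}(\rho-1)\big)\,\varphi\big(\delta^{-1}|\omega-\omega_0|\big).
$$
This is a bump function adapted to a $\delta^2\times\delta\times\dots\times\delta$ box, so $f:=\Pi f_\delta$ satisfies $\|f\|_1\les1$. With $g:=\hat f|_{\Sp}$ we have $\|f\|_2\les\delta\|g\|_2$ and $\int g\,d\sigma\gtrsim\delta^{d-1}$. The support of $g$ lies in an $O(\delta)$-neighbourhood of $G\omega_0$ and so has measure $O(\delta^{d-1-\kappa})$. Hence $\|g\|_2^2\gtrsim\delta^{d+m-2}$ by the Cauchy-Schwarz inequality. On the other hand, H\"older's inequality gives
$$
 \|g\|_2^2=\langle Tf,f\rangle\les\|f\|_p\|f\|_{q'}\les(\delta\|g\|_2)^{2-2(a+b)}.
$$
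Thus $\delta^{(d+m-2)(a+b)}\les\delta^{2-2(a+b)}$, and $\delta\to0$ yields $a+b\geq\frac2{d+m}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ST}]
We have $\langle Tf_1,f_2\rangle=\int_{\Sp}\hat f_1\overline{\hat f_2}\,d\sigma$. So the inequality is equivalent to the boundedness of $T:L^p_G\to L^{p'}_G$. As $\frac1{d+m}>\frac1{2d}$, this holds exactly for $b\geq\frac1{d+m}$. The Lorentz space bound follows from the second part of Proposition~\ref{prop:kernel}.
\end{proof}

\section{$G$-symmetric Limiting Absorption Principles}

Proposition~\ref{prop:kernel} treats the phases $e^{i|x|}$ and $e^{-i|x|}$ separately. It therefore applies to the resolvent as well.

\begin{proof}[Proof of Theorem~\ref{thm:LAP}]
Choose $\chi_0\in C_0^\infty((\frac12,2))$ with $\chi_0=1$ near $1$, and put $\chi(\rho):=\chi_0(\rho)\frac{\rho^2-1}{\rho^s-1}$. The quotient is smooth and positive, so
\begin{equation}\label{eq:split}
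 (|D|^s-1+i0)^{-1}f=\chi(|D|)(\mathcal H*f)+\mathcal R*f.
\end{equation}
Here $\mathcal H$ is the kernel of $(-\Delta-1+i0)^{-1}$ and $\mathcal R$ is the kernel of the multiplier $(1-\chi_0(|\xi|))(|\xi|^s-1)^{-1}$. The function $\mathcal H$ is a multiple of $|x|^{\frac{2-d}2}H^{(2)}_{(d-2)/2}(|x|)$. By the asymptotics of Hankel functions it is the sum of an integrable function and an admissible kernel. So the first term in \eqref{eq:split} is bounded from $L^p_G$ to $L^q_G$ under \eqref{eq:pq}.

The multiplier of $\mathcal R$ is smooth for $\xi\neq0$. Near $0$ it equals $-1$ plus a function whose derivatives of order $j$ are $O(|\xi|^{s-j})$. At infinity it equals $|\xi|^{-s}$ plus a symbol of order $-2s$. The usual dyadic decomposition shows $\mathcal R(x)=O(|x|^{-d-s})$ away from the origin. As $x\to0$, $\mathcal R$ is asymptotic to a nonzero multiple of $|x|^{s-d}$ if $s<d$ and of $\log|x|$ if $s=d$. It is bounded if $s>d$. By the inequalities of Young and Hardy-Littlewood-Sobolev, the second term in \eqref{eq:split} is bounded if $p\leq q$ and \eqref{eq:pqs} holds. This proves sufficiency.

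Now assume that the resolvent is bounded. For real-valued $f$ its imaginary part is $-\frac\pi sTf$, so \eqref{eq:pq} holds by Theorem~\ref{thm:main}. By \eqref{eq:split}, convolution with $\mathcal R$ is then bounded on radial functions. We test it with a nonnegative, radial, compactly supported approximate identity $f_\eps$. For $s<d$ we have $|\mathcal R*f_\eps(x)|\gtrsim(\eps+|x|)^{s-d}$ for small $\eps$ and $|x|$. This forces $\frac1p-\frac1q\leq\frac sd$ and excludes the point $(1,\frac{d-s}d)$. The point $(\frac sd,0)$ is excluded by duality. For $s=d$ the unboundedness of $\mathcal R$ excludes $(1,0)$, and for $s>d$ condition \eqref{eq:pqs} is void.
\end{proof}

\section{Appendix: An oscillatory integral estimate}

In this section $1\leq\kappa\leq d-1$ and $0\leq\nu\leq\kappa$ are arbitrary integers, $n=d-\kappa$, and $\Lambda$ is given by \eqref{eq:Lambda}. Let $z\in\R^d$ and $\theta=(\tau,\eta)\in\R^\kappa\times\R^{n-1}$. We estimate the operator
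$$
 S_\lambda g(z):=\iint e^{i\lambda\phi(z,\tau,\eta)}\mathfrak a(z,\tau,\eta)\,g(\eta)\,d\tau\,d\eta,
$$
which acts on functions that do not depend on $\tau$. If $n=1$, then $\eta$ is absent and $g$ is a number. The phase may depend on a finite-dimensional parameter $\varpi$, which we suppress. We assume that $\phi$ is real-valued and real-analytic near the base point $(z,\theta,\varpi)=(0,0,\varpi_*)$, and:
\begin{itemize}
\item[(H1)] $|\nabla_z\phi|\equiv1$, and $\partial_\theta\nabla_z\phi$ has rank $d-1$ at the base point;
\item[(H2)] $\partial_\tau^2\phi$ has rank at least $\kappa-\nu$ at the base point.
\end{itemize}
Our goal is Theorem~\ref{thm:osc}. It says that for $\Lambda(q)<1$ the $L^{q'}$-$L^q$-bound is the same as if $\partial^2_\tau\phi$ were invertible.

After a rotation we have $\nabla_z\phi=e_d$ at the base point, and we write $z=(z',t)$. Let $\varsigma(z,\theta)$ be the smallest modulus of an eigenvalue of $\partial_\tau^2\phi(z,\theta)$. This is a Lipschitz function. We work in a small closed cube around the base point, where the following facts hold uniformly.
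\begin{itemize}
\item[(F1)] The maps $z'\mapsto\nabla_\theta\phi$ and $\theta\mapsto\nabla_{z'}\phi$ are bi-Lipschitz.
\item[(F2)] For fixed $\theta$, call the line through $z$ with direction $\nabla_z\phi(z,\theta)$ a \emph{ray} and parametrize it by $t$. On a ray $\nabla_z\phi$ and $\nabla_\theta\phi$ are constant, and $\frac d{dt}\partial_\tau^2\phi$ is uniformly negative definite.
\item[(F3)] For fixed $z,\eta,v$ and $N\geq1$, a ball of radius $Nh$ contains $O(N^\nu)$ points $\tau\in h\Z^\kappa$ with $|\nabla_\tau\phi(z,\tau,\eta)-v|\les h$.
\end{itemize}
Indeed, (H1) shows that $\partial_\theta\nabla_{z'}\phi$ is invertible, which gives (F1). Differentiating $|\nabla_z\phi|^2=1$ once gives the first part of (F2). Differentiating twice gives
$$
 \nabla_z\phi\cdot\nabla_z\partial_{\tau_i}\partial_{\tau_j}\phi=-\partial_{\tau_i}\nabla_z\phi\cdot\partial_{\tau_j}\nabla_z\phi,
$$
which is the second part. By (H2), some $\kappa-\nu$ components of $\nabla_\tau\phi$ form a bi-Lipschitz function of some $\kappa-\nu$ coordinates of $\tau$ when the other $\nu$ are fixed. This gives (F3).

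\medskip

Analyticity is used only in the following covering property. Arguments of this type are standard in tame geometry, see \cite{YC}.

\begin{prop}\label{prop:cover}
Uniformly in $z,\eta,\varpi,v$ and $\delta,\eps>0$, the set
$$
 A:=\{\tau:\ |\nabla_\tau\phi(z,\tau,\eta)-v|\leq\delta,\ \varsigma(z,\tau,\eta)\geq\eps\}
$$
is covered by $O(1)$ cubes of side $\delta/\eps$.
\end{prop}
\begin{proof}
These sets form a definable family in the o-minimal structure $\R_{\rm an}$ of globally subanalytic sets. We use definable choice, the monotonicity theorem and the uniform bound for the number of components in a definable family \cite[Section~4]{DM}.

Let $A_i\subset\R$ be the projection of $A$ to the $i$-th axis. There is a map $\gamma:A_i\to A$ with $\gamma_i(u)=u$ that is definable jointly with all parameters. After removing $O(1)$ points, $A_i$ consists of $O(1)$ open intervals $J$ on which $\gamma$ is $C^1$ and each component of $H(u):=\nabla_\tau\phi(z,\gamma(u),\eta)$ is monotone. On $J$ we have $|H'|\geq\eps|\gamma'|\geq\eps$. Hence $\eps|J|\leq\sum_j\int_J|H_j'|\leq2\kappa\delta$. The claim follows from $A\subset A_1\times\dots\times A_\kappa$.
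\end{proof}

Next we recall the decoupling theorem \cite[Theorem~1.1 and Section~7]{BD}. Let $\Gamma$ be a function on a ball of radius $O(1)$ in $\R^{d-1}$, with bounded derivatives and uniformly definite Hessian. Let $\Theta$ run through a grid of cubes of side $M^{-1/2}$, and let $\hat F_\Theta$ be supported in the $M^{-1}$-neighbourhood of the graph of $\Gamma$ over $\Theta$. Then, for all $\eps>0$ and uniformly in such $\Gamma$,
\begin{equation}\label{eq:dec}
 \Big\|\sum_\Theta F_\Theta\Big\|_q\leq C_\eps M^\eps\Big(\sum_\Theta\|F_\Theta\|_q^2\Big)^{\frac12},\qquad2\leq q\leq q_d:=\frac{2(d+1)}{d-1}.
\end{equation}
From now on the letter $T$ denotes an index.

\begin{prop}\label{prop:expsum}
Let $M\geq1$ and let $\Xi_T=(\xi_T,\Gamma(\xi_T))$ be finitely many points on the graph of $\Gamma$, divided into classes labelled by $\eta$. Assume that a ball of radius $1/M$ contains $\xi_T$ for $O(1)$ indices $T$. Assume also that for $N\geq1$ a ball of radius $N/M$ contains $\xi_T$ for $O(N^\nu)$ indices of each class. Let $|c_T|\leq W_\eta$ on the class $\eta$, and let the functions $\beta_T$ have uniformly bounded derivatives on a fixed box $\mathcal B\subset\R^d$. Then, for $2\leq q<\infty$ and $\eps>0$,
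$$
 \int_{\mathcal B}\Big|\sum_Tc_Te^{iMX\cdot\Xi_T}\beta_T(X)\Big|^q\,dX\les M^{\Lambda(q)+\eps}\Big(\sum_\eta W_\eta\Big)^{q-2}\sum_T|c_T|^2 .
$$
\end{prop}
\begin{proof}
Extend the $\beta_T$ to a larger box and expand them in Fourier series. The coefficients decay rapidly, uniformly in $T$, so we may assume $\beta_T=1$. Take a Schwartz function $w$ with $|w|\geq1$ on $\mathcal B$ and $\hat w$ supported in the unit ball. Put
$$
 F_\Theta(X):=w(X)\sum_{\xi_T\in\Theta}c_Te^{iMX\cdot\Xi_T},\qquad F:=\sum_\Theta F_\Theta.
$$
For $q\leq q_d$, a dilation of \eqref{eq:dec} and H\"older's inequality give
$$
 \|F\|_q^q\les M^\eps\Big(\sum_\Theta\|F_\Theta\|_\infty^2\Big)^{\frac{q-2}2}\sum_\Theta\|F_\Theta\|_2^2 .
$$
The last sum is $O(\sum|c_T|^2)$ by Plancherel's identity. Let $N_{\Theta,\eta}$ be the number of indices of class $\eta$ with $\xi_T\in\Theta$. Then $N_{\Theta,\eta}\les M^{\nu/2}$ and $\sum_\Theta N_{\Theta,\eta}\les M^\nu$. By Minkowski's inequality,
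$$
 \Big(\sum_\Theta\|F_\Theta\|_\infty^2\Big)^{\frac12}\les\sum_\eta W_\eta\Big(\sum_\Theta N_{\Theta,\eta}^2\Big)^{\frac12}\les M^{\frac{3\nu}4}\sum_\eta W_\eta.
$$
This proves the claim for $q\leq q_d$. For $q>q_d$ we combine the case $q_d$ with $\|F\|_\infty\les M^\nu\sum W_\eta$, noting that $(q-q_d)+\frac34(q_d-2)=q-2-\frac1{d-1}$.
\end{proof}

We turn to sums of wave packets. Fix a power of two $c>0$ that is small compared with the cube in which we work. Let $\lambda$ be large and $h:=\lambda^{-1/2}$. We consider finitely many distinct indices
$$
 T=(\theta_T,v_T)\in h\Z^{d-1}\times h\Z^{d-1},\qquad\theta_T=(\tau_T,\eta_T),\quad|\theta_T|\leq2c,
$$
such that all $v_T$ have the same first component $v^*\in h\Z^\kappa$. This last condition reflects that $g$ does not depend on $\tau$. The wave packets are
\begin{equation}\label{eq:packet}
 \varphi_T(z):=e^{i\lambda\phi(z,\theta_T)}\,\mathfrak b_T\big(z,h^{-1}(\nabla_\theta\phi(z,\theta_T)-v_T)\big),
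\end{equation}
where the $\mathfrak b_T$ are supported in $B_c\times[-1,1]^{d-1}$ and have uniformly bounded derivatives.

\begin{prop}\label{prop:packets}
Let $2<q<\infty$ with $\Lambda(q)<1$. Assume $|c_T|\leq W_{\eta_T}$ and put $W:=\sum_\eta W_\eta$. Then, uniformly in $v^*$,
$$
 \Big\|\sum_Tc_T\varphi_T\Big\|_q^q\les h^{d-1}W^{q-2}\sum_T|c_T|^2.
$$
\end{prop}
\begin{proof}
Discard all $T$ with $c_T\varphi_T=0$. Let $z_T(t)$ be the ray for $\theta_T$ through some point of the support of $\varphi_T$. By (F2) we have $\nabla_\theta\phi(z_T(t),\theta_T)=v_T+O(h)$ for all $t$. By (F1), $\varphi_T$ is supported in $|z-z_T(t)|\les h$.

\medskip
\textbf{Step 1: Distance to the caustic.} Put $\varsigma_T(t):=\varsigma(z_T(t),\theta_T)$. By (F2) each of the $\kappa$ ordered eigenvalues of $\partial^2_\tau\phi$ decreases along the ray at a rate $\gtrsim1$. So $\{\varsigma_T\leq\delta\}$ is contained in $\kappa$ intervals of length $O(\delta)$.

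Let $M_*$ be the power of two with $c_0/2<M_*h\leq c_0$, where $c_0$ is a small constant. A dyadic interval $I\subset[-c,c)$ with $|I|\geq1/M_*$ is called good for $T$ if $|I|=1/M_*$ or if $\varsigma_T\geq|I|$ on $I$. The maximal good intervals partition $[-c,c)$. Write $T\in\mathbb T(I)$ if $I$ is one of them. If $T\in\mathbb T(I)$ and $|I|<c$, then the parent of $I$ meets $\{\varsigma_T\leq2|I|\}$. Hence each $T$ belongs to $\mathbb T(I)$ for $O(1)$ intervals of each length. We have
$$
 \sum_Tc_T\varphi_T=\sum_{M}\sum_{|I|=1/M}\ind_I(t)\,u_I,\qquad u_I:=\sum_{T\in\mathbb T(I)}c_T\varphi_T,
$$
with dyadic $M\leq M_*$. We will show that for $|I|=1/M$
\begin{equation}\label{eq:uI}
 \|u_I\|^q_{L^q(\R^{d-1}\times I)}\les M^{\Lambda(q)-1+\eps}\,h^{d-1}W^{q-2}\sum_{T\in\mathbb T(I)}|c_T|^2.
\end{equation}
We then sum over the disjoint intervals of length $1/M$, take $q$-th roots and sum over $M$. For $\eps<1-\Lambda(q)$ this proves the proposition.

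\medskip
\textbf{Step 2: The estimate on one cell.} Fix $I$, with left endpoint $t_I$. We sort $\mathbb T(I)$ into \emph{cells} $Q$ according to the grid cube $\Omega$ of side $Mh$ that contains $\theta_T$ and the grid cube of side $h$ that contains $z_T'(t_I)$. The directions of the rays of one cell differ by $O(Mh)$. So these rays stay within distance $O(h)$ of each other for $t\in I$. Put
$$
 u_Q:=\sum_{T\in Q}c_T\varphi_T,\qquad W_Q:=\sum_{\eta\in\{\eta_T:\,T\in Q\}}W_\eta.
$$

On a cell the phase can be linearized, much as in the variable coefficient decoupling of \cite{BHS}. Pick a reference element of $Q$, with frequency $\theta_Q$, ray $z_Q(t)$ and unit direction $\omega_Q$. Define
$$
 \tilde\phi(y,t,\theta):=\phi(z_Q(t)+(y,0),\theta)-\phi(z_Q(t)+(y,0),\theta_Q),\qquad y\in\R^{d-1}.
$$
This function vanishes for $\theta=\theta_Q$, and $\nabla_\theta\tilde\phi(0,t,\theta_Q)$ is constant by (F2). For $|y|\les h$, $|\theta-\theta_Q|\les Mh$, all multi-indices $\alpha$ and all $j\geq1$ we therefore have
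$$
 |\partial_{y,t}^\alpha\tilde\phi|\les Mh,\qquad|\partial_t^j\nabla_\theta\tilde\phi|\les Mh,\qquad|\partial_t^j\tilde\phi|\les(Mh)^2.
$$
Introduce the variable $X:=(y/h,M(t-t_I))$. On the support of $\ind_Iu_Q$ it ranges over a fixed box $\mathcal B$. Since $\lambda=h^{-2}$ and $Mh\leq1$, the above bounds show that all $X$-derivatives of $\lambda\tilde\phi$ of order at least two are bounded. So are all $X$-derivatives of $h^{-1}\nabla_\theta\tilde\phi$ of order at least one.

To compute the linear term let $\Gamma_0(\xi):=\sqrt{1-|\xi|^2}$, so that $\frac d{dt}z_Q=(-\nabla\Gamma_0(\omega_Q'),1)$. The $X$-gradient of $\lambda\tilde\phi(\cdot,\cdot,\theta_T)$ at $X=0$ is $M\Xi_T$, where $\Xi_T=(\xi_T,\Gamma(\xi_T))$ and
\begin{align*}
 \xi_T&:=\frac{\nabla_{z'}\phi(z_Q(t_I),\theta_T)-\omega_Q'}{Mh},\\
 \Gamma(\xi)&:=\frac{\Gamma_0(\omega_Q'+Mh\xi)-\Gamma_0(\omega_Q')-Mh\,\xi\cdot\nabla\Gamma_0(\omega_Q')}{(Mh)^2}.
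\end{align*}
We have $|\xi_T|\les1$, and for small $c_0$ the function $\Gamma$ is as required for \eqref{eq:dec}. Finally, $\lambda\phi(z,\theta_Q)$ differs from $\lambda\phi(z_Q(t),\theta_Q)+\lambda\omega_Q'\cdot y$ by a function with bounded $X$-derivatives. Altogether,
\begin{equation}\label{eq:uQ}
 u_Q(z)=e^{i\lambda\phi(z_Q(t),\theta_Q)+i\lambda\omega_Q'\cdot y}\sum_{T\in Q}c_Te^{iMX\cdot\Xi_T}\beta_T(X)\qquad(t\in I),
\end{equation}
where the $\beta_T$ have uniformly bounded derivatives. Let
$$
 J_Q:=\big(1+(h/M)^2|D_{z'}-\lambda\omega_Q'|^2\big)^d.
$$
This operator acts on the sum in \eqref{eq:uQ} as $(1-M^{-2}\Delta_{X'})^d$. So $J_Qu_Q$ has the form \eqref{eq:uQ} too.

Every $T\in Q$ satisfies $\nabla_\theta\phi(z_Q(t_I),\theta_T)=v_T+O(h)$. Hence $\theta_T$ determines $T\in Q$ up to $O(1)$ choices, and $\nabla_\tau\phi(z_Q(t_I),\theta_T)=v^*+O(h)$. By (F1) we have $|\xi_T-\xi_{\tilde T}|\sim|\theta_T-\theta_{\tilde T}|/(Mh)$. Together with (F3) this verifies the counting assumptions of Proposition~\ref{prop:expsum}, the classes being given by $\eta_T$. As $dz=h^{d-1}M^{-1}dX$, we obtain
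\begin{equation}\label{eq:cell}
 \|J_Qu_Q\|^q_{L^q(\R^{d-1}\times I)}\les M^{\Lambda(q)-1+\eps}\,h^{d-1}W_Q^{q-2}\sum_{T\in Q}|c_T|^2.
\end{equation}

\medskip
\textbf{Step 3: Summation over the cells.} Fix $t\in I$. For a grid cube $Z\subset\R^{d-1}$ of side $h$ let $\mathcal Q_Z$ be the set of cells with $z_Q'(t)\in Z$. For these cells $u_Q(\cdot,t)$ is supported in a fixed dilate of $Z$. Choose a point $z_Z\in Z\times\{t\}$.

Each cube $\Omega$ belongs to $O(1)$ cells in $\mathcal Q_Z$, because the reference rays of such cells are $O(h)$-close at time $t_I$ as well. Since $\omega_Q'=\nabla_{z'}\phi(z_Z,\theta_Q)+O(h)$, (F1) shows that a ball of radius $M/h$ contains $O(1)$ of the points $\lambda\omega_Q'$ with $Q\in\mathcal Q_Z$. By Plancherel's identity the map $(f_Q)\mapsto\sum_{Q\in\mathcal Q_Z}J_Q^{-1}f_Q$ is therefore bounded from $\ell^2(L^2)$ to $L^2$. It is also bounded from $\ell^1(L^\infty)$ to $L^\infty$, since the kernel of $J_Q^{-1}$ is a dilated and modulated Bessel kernel. We interpolate as in \cite[Lemma~6.1]{TVV} and then use H\"older's inequality. With all norms taken in $z'$, this gives
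\begin{equation}\label{eq:orth}
\begin{aligned}
 \Big\|\sum_{Q\in\mathcal Q_Z}u_Q\Big\|_q^q&\les\Big(\sum_{Q\in\mathcal Q_Z}\|J_Qu_Q\|_q^{q'}\Big)^{q-1}\\
 &\leq\Big(\sum_{Q\in\mathcal Q_Z}W_Q\Big)^{q-2}\sum_{Q\in\mathcal Q_Z}W_Q^{2-q}\|J_Qu_Q\|_q^q.
\end{aligned}
\end{equation}

We claim that $\sum_{Q\in\mathcal Q_Z}W_Q\les W$. It suffices to show that for fixed $\eta$ the indices $T\in\bigcup_{Q\in\mathcal Q_Z}Q$ with $\eta_T=\eta$ occupy $O(1)$ cubes $\Omega$. If $M=M_*$, there are only $O(1)$ cubes in total. If $M<M_*$ and $c_0$ is small, these indices satisfy
$$
 |\nabla_\tau\phi(z_Z,\tau_T,\eta)-v^*|\les h,\qquad\varsigma(z_Z,\tau_T,\eta)\geq\varsigma_T(t)-O(h)\geq\frac1{2M}.
$$
By Proposition~\ref{prop:cover} the points $\tau_T$ lie in $O(1)$ cubes of side $O(Mh)$. This proves the claim.

We now sum \eqref{eq:orth} over $Z$, using the bounded overlap of the supports, and integrate over $t\in I$. Inserting \eqref{eq:cell} gives \eqref{eq:uI}.
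\end{proof}

\begin{thm}\label{thm:osc}
Assume (H1), (H2), $2<q<\infty$ and $\Lambda(q)<1$. There is $c>0$ such that
$$
 \|S_\lambda g\|_q\les\lambda^{-\frac{d-1}q-\kappa(\frac12-\frac1q)}\|g\|_{q'}
$$
holds for all $\lambda\geq1$, $|\varpi-\varpi_*|\leq c$ and smooth $\mathfrak a$ supported in $|z|,|\theta|<c$. The constant depends on $\mathfrak a$ only through bounds for finitely many derivatives.
\end{thm}
\begin{proof}
We may assume that $\lambda=h^{-2}$ is large and that $g\in L^1\cap L^2$. For $\eta_0\in h\Z^{n-1}$ expand $g$ on the cube $\eta_0+[-\pi h,\pi h]^{n-1}$ as
$$
 g(\eta)=\sum_{l\in\Z^{n-1}}c(\eta_0,l)e^{il\cdot(\eta-\eta_0)/h}.
$$
With $W_{\eta_0}:=\sup_l|c(\eta_0,l)|$ we have
\begin{equation}\label{eq:coeff}
 \sum_{\eta_0}W_{\eta_0}\les h^{1-n}\|g\|_1,\qquad\sum_{\eta_0,l}|c(\eta_0,l)|^2\les h^{1-n}\|g\|_2^2.
\end{equation}
Take $\psi\in C_0^\infty([-1,1]^{d-1})$ whose integer translates sum to $1$. Insert the partition of unity $\psi((\theta-\theta_0)/h)$, $\theta_0=(\tau_0,\eta_0)\in h\Z^{d-1}$, into the integral and substitute $\theta=\theta_0+h\vartheta$. This gives
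$$
 S_\lambda g(z)=h^{d-1}\sum_{\theta_0,l}c(\eta_0,l)\,e^{i\lambda\phi(z,\theta_0)}B_{\theta_0}\big(z,h^{-1}\nabla_\theta\phi(z,\theta_0)+(0,l)\big),
$$
where
\begin{align*}
 B_{\theta_0}(z,w)&:=\int e^{iw\cdot\vartheta}e^{i\varrho(z,\vartheta)}\mathfrak a(z,\theta_0+h\vartheta)\psi(\vartheta)\,d\vartheta,\\
 \varrho(z,\vartheta)&:=h^{-2}\big(\phi(z,\theta_0+h\vartheta)-\phi(z,\theta_0)-h\vartheta\cdot\nabla_\theta\phi(z,\theta_0)\big).
\end{align*}
The function $\varrho$ has uniformly bounded derivatives. So $B_{\theta_0}$ and its derivatives decay rapidly in $w$, uniformly in $h$ and $\theta_0$.

Now insert $1=\sum_{j\in\Z^{d-1}}\psi(w-j)$. The $j$-th term is $h^{d-1}(1+|j|)^{-d}\sum_Tc_T\varphi_T$, with wave packets of the form \eqref{eq:packet} given by
$$
 \theta_T=\theta_0,\qquad v_T=h(j-(0,l)),\qquad\mathfrak b_T(z,w)=(1+|j|)^dB_{\theta_0}(z,w+j)\psi(w)
$$
and with $c_T=c(\eta_0,l)$. The first component of $v_T$ depends only on $j$. There are $O(h^{-\kappa})$ values of $\tau_0$, so \eqref{eq:coeff} gives $\sum_T|c_T|^2\les h^{1-d}\|g\|_2^2$. Proposition~\ref{prop:packets} and summation over $j$ yield
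$$
 \|S_\lambda g\|_q^q\les h^{2(d-1)+\kappa(q-2)}\|g\|_1^{q-2}\|g\|_2^2 .
$$
For indicator functions this is the asserted estimate. The condition $\Lambda(q)<1$ is open, the exponent of $\lambda$ is affine in $\frac1q$, and $q'\leq q$. So the Marcinkiewicz interpolation theorem gives the estimate for all $g$.
\end{proof}

\begin{rem}
We do not claim that the range $\Lambda(q)<1$ in Theorem~\ref{thm:osc} is optimal. By Lemma~\ref{lem:num} it suffices for the optimal results of the Introduction.
\end{rem}

\end{document}
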